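\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{A valuative test for representability from Pappus's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni and Fink proved that a valuative matroid invariant can be non-negative on every representable matroid without being non-negative on every matroid. We give a short proof of their theorem by writing down such an invariant. It is a weighted count of the flats of a rank~$3$ matroid on $15$ elements. It is negative at exactly one isomorphism class, and that class violates Pappus's theorem. The example extends to rank $r$ and size $n$ whenever $r\ge3$ and $n-r\ge12$.
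\end{abstract}

\maketitle

\section{Introduction}

A linear identity between valuative invariants holds for all matroids as soon as it holds for the representable ones. The reason is that Schubert matroids are representable and, by a theorem of Derksen and Fink \cite{DF}, they determine every valuation. It would be convenient if the same were true of linear inequalities, since these can often be proved in the representable case by algebraic geometry.

Ferroni and Fink \cite[Theorem~6.1]{FF} showed that it is not. They introduced a polytope $\Omega_{r,n}$ whose linear functionals are the valuative invariants in rank $r$ and size $n$, and they found a vertex of $\Omega_{3,19}$ occupied only by non-representable matroids. Among simple matroids they maximize the number of $7$-point lines, and then the number of $3$-point lines. They prove that the long lines of a maximizer are concurrent, and so identify the maximizers with Latin squares of order~$6$. A formula of Ferroni and Schr\"oter \cite{FS} places all of these at one point of the polytope. Finally, they show that a representation would produce an additive subgroup of order $6$ in a field.

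Bonin \cite{Bonin25,Bonin26} has since found many more vertices of $\Omega_{r,n}$. In particular, all perfect matroid designs give vertices \cite[Theorem~3.1]{Bonin25}. This offers a second route to the theorem, but one must then rule out a representation of \emph{every} design with some chosen parameters. That is a separate problem, studied for small Steiner triple systems by Limbos \cite{Limbos}.

Our proof, in Section~\ref{sec:main}, starts from a Pappus configuration whose conclusion fails, and doubles the six points on its two base lines. Parallel elements allow the sizes of flats to tell one kind of point from another. The resulting matroid is singled out by one observation: the only way to write $13$ as a sum of $3$s and $4$s is $3+3+3+4$. The invariant is explicit, and the polytope plays no part in the argument. The only fact about valuations that we need is the one recalled in Section~\ref{sec:prelim}, which \cite{FF} also uses.

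Several ingredients come from earlier work. Counts of flats and Latin squares both appear in the proof of Ferroni and Fink, who also obtain vertices by doubling all the elements of a uniform matroid \cite[Section~4]{FF}. Forbidding certain sizes of flats and then optimizing one further count is a method used throughout \cite{Bonin25}. Pappus's theorem is a classical obstruction to representability \cite{Oxley}. Our contribution is the choice of example and the counting argument that characterizes it.

Section~\ref{sec:general} extends the example to all $r\ge3$ and $n-r\ge12$, which includes the range $r\geq 3$, $n-r\ge16$ obtained in \cite{FF}. It also recovers the statement about vertices.

\section{Preliminaries}\label{sec:prelim}

Our reference for matroid theory is \cite{Oxley}. We write $\mathcal{M}_{r,n}$ for the set of isomorphism classes of matroids of rank $r$ on $[n]$. A matroid is \emph{representable} if it is representable over at least one field. A \emph{point} is a flat of rank~$1$ and a \emph{line} is a flat of rank~$2$. The \emph{size} of a flat always means its number of elements, which may exceed its number of points. Recall that if $p$ is a point, then the sets $L\smallsetminus p$, for $L$ a line containing $p$, partition the elements outside~$p$.

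\begin{definition}
A real-valued function $f$ on the matroids of rank $r$ on $[n]$ is \emph{valuative} if every integer relation $\sum_i \lambda_i\mathbf{1}_{P(\M_i)}=0$ between indicator functions of base polytopes implies $\sum_i \lambda_if(\M_i)=0$. It is a \emph{valuative invariant} if it also descends to $\mathcal{M}_{r,n}$.
\end{definition}

Linear combinations of valuative functions are valuative. We use the following standard family; see Bonin and Kung \cite[Theorem~5.6]{BK}, or \cite{FS}.

\begin{lemma}\label{lem:flats}
For any integers $k$ and $m$, the number of flats of rank $k$ and size $m$ is a valuative invariant on $\mathcal{M}_{r,n}$.
\end{lemma}

\section{Representability}\label{sec:main}

\begin{definition}\label{def:f}
For $\M\in\mathcal{M}_{3,15}$, let $s(\M)$ be the number of points of size~$1$. Let $e(\M)$ be the number of flats $F$ for which the pair $(\rk F,|F|)$ is \emph{not} one of
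\[
(0,0),\qquad (1,1),\ (1,2),\qquad (2,2),\ (2,5),\ (2,6),\qquad (3,15).
\]
We set
\[
f(\M)=s(\M)+4\,e(\M)-4.
\]
\end{definition}

The constant $1$ is the number of flats of rank $3$ and size $15$, so $f$ is a valuative invariant by Lemma~\ref{lem:flats}.

\begin{example}\label{ex:N}
Take nine points $a_i,b_i,c_i$, for $i\in\mathbb{Z}/3$, and the lines
\[
\{a_0,a_1,a_2\},\qquad \{b_0,b_1,b_2\},\qquad
\{a_i,b_j,c_k\}\ \ (i+j+k=0),\qquad \{c_i,c_j\}\ \ (i\ne j).
\]
Any two points lie on exactly one of these lines, so they define a simple matroid of rank~$3$. (It is the ternary affine plane with the line $\{c_0,c_1,c_2\}$ relaxed.) Let $\N\in\mathcal{M}_{3,15}$ be obtained by replacing each $a_i$ and each $b_i$ with a pair of parallel elements. The lines of $\N$ have sizes $6$, $5$ and $2$. Hence $e(\N)=0$ and $s(\N)=3$, so that $f(\N)=-1$.
\end{example}

\begin{theorem}\label{thm:main}
The matroid $\N$ is not representable, and it is the only element of $\mathcal{M}_{3,15}$ at which $f$ is negative. Thus the valuative invariant $f$ is non-negative at every representable matroid, and negative at a non-representable one.
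\end{theorem}

\begin{proof}
\emph{Step (i): if $f(\M)<0$, then $\M\cong\N$.} The hypothesis forces $e(\M)=0$ and $s(\M)\le3$. So $\M$ is loopless, and its points have size $1$ or $2$. Call them \emph{single} and \emph{double} accordingly. At most three are single, so there is a double point.

Let $p$ be any double point. The lines through $p$ have size $5$ or $6$, so they partition the other $13$ elements into parts of size $3$ or $4$. These sizes must be $3,3,3,4$. Each part is a union of points, so each of the three odd parts contains a single point, and this accounts for all the single points. Therefore $\M$ has three single and six double points, and
\begin{equation}\label{eq:star}\tag{$*$}
\parbox{0.82\textwidth}{every double point lies on one line made of three double points, and each of its other lines is made of two double points and one single point.}
\end{equation}

By \eqref{eq:star}, the double points split into two disjoint lines $A$ and $B$, and the line joining a point $a$ of $A$ to a point $b$ of $B$ contains exactly one single point. Record this point in position $(a,b)$ of a $3\times3$ array. Distinct lines through a point meet nowhere else, so the array is a Latin square. Up to relabelling there is only one Latin square of order~$3$, because the first row and column force the other entries. We may therefore name the points so that $a_i,b_j,c_k$ are collinear exactly when $i+j+k=0$. Lastly, a line through two single points contains no double point by \eqref{eq:star}. Its size is then at most $3$, and hence is $2$. This is the description of~$\N$.

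\smallskip
\emph{Step (ii): $\N$ is not representable.} A representation would place the nine points in the projective plane over a field, with the $a_i$ on one line, the $b_i$ on another, and none of these six on both. If $i,j,k\in\mathbb{Z}/3$ are distinct then $i+j+k=0$, so $c_k$ is the intersection of the lines $a_ib_j$ and $a_jb_i$. Pappus's theorem says that these three intersections are collinear. But $\{c_0,c_1,c_2\}$ is a basis of~$\N$.
\end{proof}

\begin{remark}
For completeness, here is a check of Pappus's theorem that is valid over every field. Choose coordinates in which the two lines are $y=0$ and $x=0$. We may take $a_i=(1,0,\alpha_i)$ and $b_i=(0,1,\beta_i)$, where the $\alpha_i$ are distinct and so are the $\beta_i$. Put $v_i=(\beta_i,\alpha_i,\alpha_i\beta_i)$. For $i\neq j$, the non-zero vector
\[
v_i-v_j=(\beta_i-\beta_j)\,a_i+(\alpha_i-\alpha_j)\,b_j=(\beta_i-\beta_j)\,a_j+(\alpha_i-\alpha_j)\,b_i
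\]
represents the intersection of $a_ib_j$ and $a_jb_i$. The vectors $v_0-v_1$, $v_1-v_2$ and $v_2-v_0$ sum to zero, so the three intersections are collinear.
\end{remark}

\section{Other ranks and sizes}\label{sec:general}

The proof of the theorem of Ferroni and Fink is now complete. To carry the example to other values of $r$ and $n$, we add loops and coloops. We use the following result of Derksen and Fink \cite[Proposition~5.3]{DF}, writing $[\,\cdot\,]$ for $1$ if a condition holds and $0$ otherwise: for any chain $X_1\subseteq\dots\subseteq X_m\subseteq[n]$ and any integers $k_1,\dots,k_m$, the function $\M\mapsto[\,\rk X_i=k_i\text{ for all }i\,]$ is valuative.

\begin{corollary}\label{cor:general}
Let $r\ge3$, and suppose that $\ell=n-r-12$ is non-negative. There is a valuative invariant on $\mathcal{M}_{r,n}$ that is negative at the non-representable matroid
\[
\N'=\N\oplus\U_{0,\ell}\oplus\U_{r-3,r-3}
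\]
and at no other isomorphism class.
\end{corollary}

\begin{proof}
Define $f_\ell$ on $\mathcal{M}_{3,15+\ell}$ by adding $\ell$ to every size in Definition~\ref{def:f}. If $f_\ell(\M)<0$, then the flat of rank $0$ has size $\ell$. On matroids with exactly $\ell$ loops, $f_\ell$ is computed by deleting the loops and applying $f$. By Theorem~\ref{thm:main}, then, $f_\ell$ is negative exactly at $\N\oplus\U_{0,\ell}$. For $\M\in\mathcal{M}_{r,n}$ put
\[
g(\M)=\sum_Y f_\ell(\M|Y),
\]
where $Y$ runs over the flats of rank $3$ and size $15+\ell$. The $r-3$ elements outside such a flat raise its rank by $r-3$, so they are coloops. Hence $g(\M)<0$ implies $\M\cong\N'$. Since $\N$ has no coloops, the sum for $\N'$ has only one term, and $g(\N')=-1$.

It remains to see that the invariant $g$ is valuative. It is a linear combination of the functions
\[
[\,Y\text{ is a flat of $\M$ of rank }3,\text{ and }F\text{ is a flat of $\M|Y$ of rank }k\,]
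\]
for fixed $k$ and fixed sets $F\subseteq Y\subseteq[n]$. This function equals
\[
\sum_{\substack{Z,W\\F\subseteq Z\subseteq Y\subseteq W\subseteq[n]}}(-1)^{|Z\smallsetminus F|+|W\smallsetminus Y|}\,[\,\rk F=\rk Z=k,\ \rk Y=\rk W=3\,].
\]
Indeed, when $F$ and $Y$ have the required ranks, the non-zero terms are those with $Z\subseteq\cl(F)$ and $W\subseteq\cl(Y)$. They cancel unless $\cl(F)\cap Y=F$ and $\cl(Y)=Y$. Each term is valuative by the result just quoted.
\end{proof}

\begin{remark}
The polytope $\Omega_{r,n}$ is the convex hull of points $p_{[\M]}$, one for each class in $\mathcal{M}_{r,n}$, and by its construction every valuative invariant is a linear function of $p_{[\M]}$. The invariant of Corollary~\ref{cor:general} attains its minimum only at $\N'$. So $p_{[\N']}$ is a vertex of $\Omega_{r,n}$, and no other isomorphism class occupies it.
\end{remark}

\section{Final remarks}

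\subsection{The Tutte polynomial}
The matroid $\N$ can also be separated from all the others by a linear function of the Tutte polynomial. Let $t_{k,m}$ count the subsets of rank $k$ and size $m$; these numbers are coefficients of $T_{\M}(x+1,y+1)$. Suppose that $\M\in\mathcal{M}_{3,15}$ has $t_{0,1}=t_{1,3}=0$, as $\N$ does. Then $\M$ is loopless and its points have size at most $2$. If $\M$ has $n_j$ lines of size $j$, we obtain
\[
s(\M)=15-2t_{1,2},\qquad
e(\M)=\sum_{j\ge3,\ j\ne5,6}n_j,\qquad
t_{2,m}=\sum_{j\ge m}\binom{j}{m}n_j\quad(m\ge3).
\]
The last system is unitriangular, and $t_{0,0}=1$. So on these matroids $f$ agrees with a fixed linear combination $h$ of the $t_{k,m}$. For $K$ large enough, $h+K(t_{0,1}+t_{1,3})$ is negative at $\N$ and nowhere else in $\mathcal{M}_{3,15}$.

\subsection{Smaller ground sets}
We chose $\N$ because it gives a short proof, and we do not claim that $15$ is the least possible size. For instance, the Steiner triple systems on $13$ points occupy a vertex of $\Omega_{3,13}$ by \cite[Theorem~3.1]{Bonin25}; see \cite{Limbos} on the problem of embedding them in projective planes.

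\begin{question}
What is the least $n$ for which some $\Omega_{r,n}$ has a vertex occupied only by non-representable matroids?
\end{question}

\end{document}
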